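\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{A Short Proof of the Online--Offline Dichotomy\\ for Streaming Codes with Variable-Size Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A streaming code for live video must repair bursts of packet losses before a deadline, without knowing how large the coming frames will be. Rudow and Rashmi determined when this ignorance costs rate: online codes match the best offline codes in two parameter regimes and in no others. This paper gives a short, self-contained proof of their dichotomy. The optimal online code is built from running sums and is decoded one symbol at a time. It needs no Cauchy matrix and works over every finite field, including $\F_2$. The impossibility result, originally proved in three cases with six offline schemes, follows from a single pair of message size sequences.
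\end{abstract}

\section{Introduction}

A videoconference cannot wait for lost packets to be resent, so it relies on erasure codes that repair losses quickly. Streaming codes~\cite{MS} are designed for this task. One message arrives in each time slot, packets are lost in bursts of length at most $b$, and each message is due at the receiver $\tau$ slots after it arrives at the sender.

Compressed video frames vary in size, and it can pay to spread a large frame over several packets. The model of~\cite{RRvar} permits this, subject to a second deadline of $\tau_L\le\tau-b$ slots that applies when nothing is lost. The best way to spread a message may depend on the sizes of later ones. An ``offline'' code is told these sizes in advance, and an ``online'' code is not. Rudow and Rashmi~\cite{RR} settled when the difference matters.

\begin{quote}
\emph{Some online code attains the optimal offline rate on every sequence of message sizes if and only if $\tau_L=0$ (Regime~1), or $\tau_L=\tau-b$ and $b\mid\tau$ (Regime~2).}
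\end{quote}

For Regime~1, their proof uses a layered code with a Cauchy matrix, over a field of size at least $2\tau m$, where $m$ is the maximum message size. The parameters outside the two regimes are split into three cases. Each case has its own pair of offline schemes and its own converse.

\smallskip\noindent\textbf{Main contributions.} We prove the whole dichotomy from one construction and one counting lemma.

The construction treats each parity symbol as a register holding a running sum. Every message symbol that the current burst could have erased occupies a register of its own. Any assignment of symbols to vacant registers works, and the receiver decodes by subtraction. This also removes the restriction on the field size.

The counting lemma says where the transmissions of two different message streams must differ. It replaces the entropy calculations of~\cite{RR}. It also shows that a code meeting the rate bound $\tau/(\tau+b)$ has rigid packet sizes: for suitable streams, a few early packet sizes reveal the total amount of data. We give two such streams that begin alike and have different totals. They exist whenever
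\[
0<\tau_L<\tau-\gcd(\tau,b),
\]
which is exactly the complement of the two regimes. No case analysis is needed.

Section~\ref{sec:model} gives the model and credits the ideas we reuse. Section~\ref{sec:codes} treats the two regimes, Section~\ref{sec:gap} treats all other parameters, and Section~\ref{sec:end} concludes.

\section{Background, System Model, and Related Work}
\label{sec:model}

\subsection{Background}

For messages of a fixed size, the optimal rate is $\tau/(\tau+b)$, by work of Martinian and Sundberg~\cite{MS} and Martinian and Trott~\cite{MT}. Their upper bound comes from a periodic loss pattern, and it extends to variable sizes~\cite{RRvar}. Hollmann and Tolhuizen~\cite{HT} showed that the block codes required in~\cite{MT} exist over every field, so small fields were already known to suffice for fixed sizes.

Several ingredients below come from~\cite{RR}. These are the greedy rule for the \emph{number} of parity symbols, the induction comparing its partial sums with those of any other code, and the code for Regime~2. So is the plan of confronting an online code with two sequences that share a prefix. One of the three cases in~\cite{RR} also averages over periodic loss patterns, as we do. The symbols that open our registers correspond to the layer decoded with delay exactly $\tau$ in~\cite{MS,Badr,RR}. The new ingredients are the register code and the single impossibility argument. No cited result is used without proof.

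\subsection{System model}

We use the model of~\cite{RR}. Fix a finite field $\F_q$ and integers $1\le b\le\tau$ and $0\le\tau_L\le\tau-b$. In slot $i\in\{0,\dots,t\}$ the sender obtains a message $S[i]\in\F_q^{k_i}$, where $0\le k_i\le m$. It sends a packet $X[i]\in\F_q^{n_i}$ computed from $S[0],\dots,S[i]$. The last $\tau$ messages are empty. The channel erases bursts of at most $b$ consecutive packets, separated by at least $\tau$ received packets. A code is \emph{valid} if it meets two constraints.
\begin{itemize}
\item \emph{Lossless delay:} if nothing is lost, $S[i]$ is decoded by slot $i+\tau_L$.
\item \emph{Worst-case delay:} under every allowed loss pattern, $S[i]$ is decoded by slot $i+\tau$.\footnote{In~\cite{RR}, the decoder for $S[i]$ is given $S[0],\dots,S[i-1]$ in place of the packets before slot $i$. This is equivalent, since those messages are decoded first and determine those packets.}
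\end{itemize}
The rate is $K/N$, where $K=\sum_i k_i>0$ and $N=\sum_i n_i$. An offline code may depend on the whole \emph{size sequence} $k_0,\dots,k_t$. For an online code, $n_i$ and the encoding map of slot $i$ depend only on $k_0,\dots,k_i$. The receiver learns past sizes from packet headers, which do not count toward the rate.

We keep two conventions of~\cite{RR}. In Regime~2, message sizes are taken to be multiples of $\tau/b$, as can be arranged by padding. For the impossibility result, $m$ must be large enough to admit the sequences used. Here $m\ge\tau_L+2$ always suffices; the sequences of~\cite{RR} need $m$ to be at least $2(\tau_L+1)$ in two cases and at least $2$ in the third.

We write $[i,j]=\{i,\dots,j\}$. For a sequence such as $n$, we write $n(G)=\sum_{l\in G}n_l$ and $n(i:j)=n([i,j])$. All sequences are zero outside $[0,t]$. Finally, set
\[
g=\gcd(\tau,b),\qquad c=\tau-g-\tau_L=(\tau-b-\tau_L)+(b-g).
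\]
Both terms on the right are nonnegative. Hence $c\ge b-g\ge0$, and $c=0$ exactly in Regime~2.

\subsection{Other related works}

For $\tau_L=1$, optimal offline codes and approximately optimal learning-augmented online codes are given in~\cite{RRlearn}. That work again uses Cauchy matrices, and it contains an analogue of inequality~\eqref{eq:greedy} below. Streaming codes have also been adapted to practical videoconferencing~\cite{Tambur}. Spacing out the symbols of a codeword in time, as in Lemma~\ref{lem:block}, is a standard form of interleaving; see, for example,~\cite{Simple}. We know of no proof of the dichotomy other than that of~\cite{RR}.

\section{Online Codes with Optimal Rate}
\label{sec:codes}

We first describe the \emph{register code} informally, then on an example, and then in full. We apply it to Regime~1 and afterwards to Regime~2.

\smallskip\noindent\textbf{Encoding and decoding (high level description).}
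Call the symbols of $S[i]$ \emph{active} in slots $i,\dots,i+b-1$. A burst can erase only symbols that are active in its last slot. The sender keeps \emph{registers}, each of which stores one field element and is sent as a parity symbol $\tau$ slots after it is opened. Every active symbol is \emph{seated} in a register of its own, and seating a symbol adds its value to the register. After a burst, the receiver recovers each lost symbol from the register where it sat when the burst ended.

\smallskip\noindent\textbf{Code construction (toy example).}
Let $\tau=3$ and $b=2$, with $S[0]=(u_0,u_1)$, $S[1]=(v)$, and $S[2]=(w_0,w_1)$. Each of $u_0,u_1,v,w_0$ opens a register on arrival. In slot $2$, the symbol $u_0$ is no longer active, and $w_1$ takes its seat. That register is sent in slot $3$, so $w_1$ moves to the seat just vacated by $v$. The parity symbols are
\[
X[3]=(u_0+w_1,\;u_1),\qquad X[4]=(v+w_1),\qquad X[5]=(w_0).
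\]
If $X[1]$ and $X[2]$ are lost, the receiver obtains $w_1$ in slot $3$, then $v$ in slot $4$, and $w_0$ in slot $5$.

\smallskip\noindent\textbf{Code construction (detailed description).}
The code is specified by the number $p_i$ of parity symbols sent in each slot $i$. We require, for all $i$,
\begin{equation}
\label{eq:room}
0\le p_{i+\tau}\le k_i
\qquad\text{and}\qquad
k(i-b+1:i)\le p(i+1:i+\tau).
\end{equation}
A symbol keeps its seat until it ceases to be active or its register is sent. Leaving a seat does not change the value stored there. In slot $i$, the sender does the following.
\begin{enumerate}
\item Send $S[i]$ and the values of the registers opened in slot $i-\tau$. Discard these registers.
\item Open $p_{i+\tau}$ registers with value $0$, and seat a different symbol of $S[i]$ in each.
\item One at a time, seat each unseated active symbol in a vacant register.
\end{enumerate}
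The first condition in~\eqref{eq:room} makes step~2 possible. The second says that there are at least as many registers as active symbols, so step~3 is possible. Choices are made by any fixed rule that ignores symbol values, and so the receiver can reproduce the seating.

\begin{theorem}
\label{thm:valid}
If~\eqref{eq:room} holds, then over any finite field the register code is valid with $\tau_L=0$.
\end{theorem}

\begin{IEEEproof}
The lossless-delay constraint holds by step~1. Consider a burst ending in slot $e$. By induction, all symbols lost in earlier bursts were decoded before this one began. Each symbol $x$ lost in this burst is active in slot $e$; let $R(x)$ be its register at the end of that slot.

Suppose $x$ belongs to $S[l]$, so that $l>e-b$. A register opened in $[l+1,e]$ still seats its first occupant in slot $e$. Hence $R(x)$ was opened by slot $l$. It is therefore sent in $[e+1,l+\tau]$, and it is received.

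We show, by induction on the slot in which $R(x)$ is sent, that $x$ is decoded in that slot. The value of $R(x)$ is $x$ plus a sum of other symbols $y$. Any such $y$ that was not lost in this burst is known. If $y$ was lost in this burst, it sat in $R(y)\ne R(x)$ in slot $e$. An active symbol moves only when its register is sent, and $R(x)$ had not been sent by slot $e$. So $y$ entered $R(x)$ after leaving $R(y)$. Thus $R(y)$ was sent in an earlier slot than $R(x)$, and $y$ is known. Subtracting all these $y$ gives $x$.
\end{IEEEproof}

The next lemma is the source of all our lower bounds. We use it with the pigeonhole principle: if the packets in a set $G$ of slots distinguish $q^a$ message streams, then $n(G)\ge a$.

\begin{lemma}
\label{lem:differ}
Fix a size sequence and a valid code. If two message streams first differ in slot $i$, then their packets differ in some slot $f\in[i,i+\tau_L]$ and in some slot $f'\in[f+b,i+\tau]$.
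\end{lemma}

\begin{IEEEproof}
Let $f$ be the first slot in which the packets differ. Causality gives $f\ge i$, and the lossless-delay constraint gives $f\le i+\tau_L$. If the slots $[f,f+b-1]$ are erased, the receiver must still distinguish the streams by slot $i+\tau$. This gives $f'$.
\end{IEEEproof}

For Regime~1 we choose $p$ greedily, as in~\cite{RR}. Set $p_l=0$ for $l<\tau$. In slot $i$, let $p_{i+\tau}$ be the least nonnegative integer such that
\begin{equation}
\label{eq:greedy}
k(j:i)\le p(j+b:i+\tau)\qquad\text{for all } j\in[i-b+1,i].
\end{equation}
The value $k_i$ would satisfy~\eqref{eq:greedy}: this is clear for $j=i$, and for $j<i$ it follows from~\eqref{eq:greedy} for slot $i-1$. So $p_{i+\tau}\le k_i$, and taking $j=i-b+1$ gives the rest of~\eqref{eq:room}. The resulting register code is valid and online.

\begin{theorem}
\label{thm:opt}
In Regime~1, the greedy register code attains the optimal offline rate on every size sequence.
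\end{theorem}

\begin{IEEEproof}
Take any valid offline code, with packet sizes $n_l$, and put $r_l=n_l-k_l$. Since $\tau_L=0$, the slot $f$ of Lemma~\ref{lem:differ} is the slot where the two streams first differ. Varying only $S[l]$ therefore shows that $r_l\ge0$.

Now let $j\le i<j+b$, and vary only the messages in $[j,i]\cup G$, where $G=[j+b,i+\tau]$. If two such streams first differ in $[j,i]$, then $f'\in G$. Otherwise $f\in G$. Hence $n(G)\ge k(j:i)+k(G)$, which says that $r$ also satisfies~\eqref{eq:greedy}.

We prove $p(0:l)\le r(0:l)$ by induction on $l$. The step is immediate if $p_l=0$. Otherwise, by minimality, \eqref{eq:greedy} is tight for $i=l-\tau$ and some $j$, so
\[
p(j+b:l)=k(j:i)\le r(j+b:l).
\]
Add the inductive hypothesis for $j+b-1<l$. Taking $l=t$ proves the theorem.
\end{IEEEproof}

For Regime~2, and again in Section~\ref{sec:gap}, we need the rate bound $\tau/(\tau+b)$ and codes that meet it. The next two lemmas hold for all parameters. For an integer $j$, cut the integers into periods of $\tau+b$ slots, one of which starts at $j$. Let $G_j$ consist of the last $\tau$ slots of every period.

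\begin{lemma}
\label{lem:period}
Every valid code has $n(G_j)\ge K$ for all $j$, and has rate at most $\tau/(\tau+b)$. If $k_i=0$ for all $i>T$, and $j>T+\tau_L$, then the slots of $G_j$ before $j$ already carry at least $K$ symbols.
\end{lemma}

\begin{IEEEproof}
Apply Lemma~\ref{lem:differ} to any two distinct streams, and note that $b\le f'-f\le\tau$. If $f$ is among the first $b$ slots of its period, then $f'$ is among the last $\tau$ slots of that period. So the packets always differ in a slot of $G_j$ in the period of $f$, and $n(G_j)\ge K$. If $j>T+\tau_L\ge f$, that period ends before $j$, which gives the last claim. Each slot lies in exactly $\tau$ of $G_1,\dots,G_{\tau+b}$, so
\begin{equation}
\label{eq:avg}
\tau N=\sum_{j=1}^{\tau+b}n(G_j)\ge(\tau+b)K.
\end{equation}
This is the rate bound.
\end{IEEEproof}

A \emph{block starting at $s$} is a group of $\tau/g$ message symbols labeled by the \emph{offsets} $h=0,g,\dots,\tau-g$, where the symbol of offset $h$ arrives at the sender in a slot of
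\[
[\,s+\min(h,c),\;s+h\,].
\]
We call this symbol \emph{on time} if it arrives in slot $s+h$.

\begin{lemma}
\label{lem:block}
Given a partition of the message symbols into blocks, encoding each block separately yields a valid code of rate $\tau/(\tau+b)$.
\end{lemma}

\begin{IEEEproof}
It suffices to treat one block, with $s=0$. First let all symbols be on time, so that $k$ is the indicator of the multiples of $g$ in $[0,\tau-1]$. Let $p$ be the indicator of the $b/g$ multiples of $g$ in $[\tau,\tau+b-1]$. Then $p_{i+\tau}\le k_i$. In the second condition of~\eqref{eq:room}, both sides equal $k(0:i)$ if $i<b$, and the left side vanishes if $i\ge\tau+b$. For the remaining $i$, the condition follows from
\[
k(i-b+1:i)+p(i-b+1:i)=b/g=p(i-b+1:i+\tau).
\]
So Theorem~\ref{thm:valid} gives a code of rate $\tau/(\tau+b)$. Its last nonempty packet is in slot $\tau+b-g$, and every symbol is decoded by then.

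If some symbols arrive early, send the same packets. An early symbol arrives in slot $c$ or later. It waits at most $\tau-g-c=\tau_L$ slots to be sent, and its worst-case deadline is at least $c+\tau\ge\tau+b-g$. Both constraints still hold.
\end{IEEEproof}

\begin{corollary}
\label{cor:two}
In Regime~2, an online code attains the optimal offline rate on every size sequence.
\end{corollary}

\begin{IEEEproof}
Here $g=b$ and $c=0$, so any $\tau/b$ symbols of $S[i]$ form a block starting at $i$. Split each message into such blocks on arrival, and apply Lemmas~\ref{lem:block} and~\ref{lem:period}.
\end{IEEEproof}

\section{Infeasibility of the Offline Rate for All Other Parameters}
\label{sec:gap}

The following theorem, with Theorem~\ref{thm:opt} and Corollary~\ref{cor:two}, completes the dichotomy.

\begin{theorem}
\label{thm:gap}
Outside Regimes~1 and~2, there are two size sequences, each with optimal offline rate $\tau/(\tau+b)$, such that every valid online code has a strictly smaller rate on at least one of them.
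\end{theorem}

The idea is that an online sender cannot tell whether an extra symbol is the last of the current block, arriving early, or the first of a new block. For example, let $(\tau,b,\tau_L)=(3,2,1)$. The sequence $(1,2,0,\dots)$ is one block, and $(1,2,3,0,\dots)$ is two blocks, starting at $0$ and $1$. Both admit rate $3/5$. The next lemma shows that this rate forces $n_1=1$ on the first sequence and $n_1=2$ on the second.

\begin{lemma}
\label{lem:rigid}
Suppose that $k_i=0$ for all $i>T$, and that a valid code has rate $\tau/(\tau+b)$. Then:
\begin{enumerate}
\item[(a)] nothing is sent after slot $T+\tau_L+b$;
\item[(b)] the slots in any $g$ consecutive residue classes modulo $\tau+b$ carry exactly $gK/\tau$ symbols in total.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Equality holds in~\eqref{eq:avg}, so $n(G_j)=K$ for every $j$. If $j>T+\tau_L$, then by Lemma~\ref{lem:period} all these $K$ symbols are sent before slot $j$. Since $j+b\in G_j$, we get $n_{j+b}=0$, which is~(a).

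Let $\nu_j$ be the number of symbols sent in slots congruent to $j$ modulo $\tau+b$. Then $\nu_j-\nu_{j+b}=n(G_{j+1})-n(G_j)=0$. So $\nu$ has periods $b$ and $\tau+b$, and hence period $g$. Any $g$ consecutive terms therefore sum to $gN/(\tau+b)=gK/\tau$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gap}]
Outside the two regimes, $\tau_L\ge1$ and $c\ge1$. Put $s=\tau-g-1$ and $T=s+c$, and take any $t\ge T+\tau$. Define two size sequences as follows.
\begin{enumerate}
\item Take one block starting at $0$. Its symbols are on time, except that the last, of offset $s+1$, arrives in slot $s$. This is allowed because $\tau_L\ge1$ gives $s\ge c$.
\item Take one block starting at $0$ with all symbols on time. Add a block starting at $s$ whose symbol of offset $h$ arrives in slot $s+\min(h,c)$. Because $c\ge1$, exactly one symbol of this second block arrives in slot $s$.
\end{enumerate}
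The sequences agree through slot $s$: each has one symbol at every multiple of $g$ in $[0,s]$, and one extra symbol in slot $s$. Both vanish after slot $T$, and no message has more than $\tau_L+2$ symbols. By Lemmas~\ref{lem:period} and~\ref{lem:block}, both have optimal offline rate $\tau/(\tau+b)$.

Let $W=[s-g+1,s]$. A slot outside $W$ that is congruent modulo $\tau+b$ to a slot of $W$ is either negative or at least
\[
s-g+1+\tau+b=T+\tau_L+b+1.
\]
By Lemma~\ref{lem:rigid}, a code of rate $\tau/(\tau+b)$ must therefore have $n(W)=gK/\tau$. This equals $1$ for the first sequence and $2$ for the second. An online code has the same $n(W)$ on both, so it falls short on at least one.
\end{IEEEproof}

\begin{remark}
The gap is not an effect of rounding. Taking $d$ copies of every block multiplies all message sizes by $d$. The same proof then forces $n(W)=d$ on the first sequence and $n(W)=2d$ on the second.
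\end{remark}

\section{Conclusion}
\label{sec:end}

The two regimes of Rudow and Rashmi are the endpoints of the range $0\le\tau_L\le\tau-\gcd(\tau,b)$. At the lower endpoint no symbol can wait, and a greedy code built from running sums is optimal over every field. At the upper endpoint, which is attainable only when $b\mid\tau$, a whole block can arrive at once, and each message can be encoded alone. Strictly between them, the sender must decide which block a symbol belongs to before the size sequence reveals the answer. Our argument does not determine the largest fraction of the offline rate that an online code can guarantee there.

\begin{thebibliography}{9}

\bibitem{MS}
E.~Martinian and C.-E.~W. Sundberg, ``Burst erasure correction codes with low decoding delay,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~10, 2004.

\bibitem{RRvar}
M.~Rudow and K.~V. Rashmi, ``Streaming codes for variable-size messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~9, 2022.

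\bibitem{RR}
M.~Rudow and K.~V. Rashmi, ``Online versus offline rate in streaming codes for variable-size messages,'' \emph{IEEE Trans. Inf. Theory}, 2023, doi:10.1109/TIT.2023.3244799. arXiv:2006.03045.

\bibitem{MT}
E.~Martinian and M.~Trott, ``Delay-optimal burst erasure code construction,'' in \emph{Proc. IEEE ISIT}, 2007.

\bibitem{HT}
H.~D.~L. Hollmann and L.~M.~G.~M. Tolhuizen, ``Optimal codes for correcting a single (wrap-around) burst of erasures,'' arXiv:0712.2182, 2007.

\bibitem{Badr}
A.~Badr, P.~Patil, A.~Khisti, W.-T. Tan, and J.~Apostolopoulos, ``Layered constructions for low-delay streaming codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~1, 2017.

\bibitem{RRlearn}
M.~Rudow and K.~V. Rashmi, ``Learning-augmented streaming codes are approximately optimal for variable-size messages,'' in \emph{Proc. IEEE ISIT}, 2022. Extended version: arXiv:2205.08521.

\bibitem{Tambur}
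M.~Rudow, F.~Y. Yan, A.~Kumar, G.~Ananthanarayanan, M.~Ellis, and K.~V. Rashmi, ``Tambur: Efficient loss recovery for videoconferencing via streaming codes,'' in \emph{Proc. USENIX NSDI}, 2023.

\bibitem{Simple}
M.~N. Krishnan, V.~Ramkumar, M.~Vajha, and P.~V. Kumar, ``Simple streaming codes for reliable, low-latency communication,'' \emph{IEEE Commun. Lett.}, 2020.

\end{thebibliography}
\end{document}
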